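\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\NC}{\mathit{NC}}

\title[A short proof of the de Finetti theorems]{A short proof of the de Finetti theorems\\ for easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banica, Curran and Speicher determined the infinite sequences of noncommutative random variables that are invariant under any one of ten easy quantum groups. We give a short proof of their theorem, for all ten cases and for nontracial states. Invariance expands the scalar moments over a family of partitions. By moving words to infinity with the shift, we carry this expansion over to the moments conditioned on the tail algebra, and the theorem follows on discarding the partitions that have a singleton. The proof needs no Haar state, Weingarten calculus, coaction, martingale or theory of cumulants.
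\end{abstract}

\maketitle

\section*{Introduction}

By de Finetti's theorem, an infinite exchangeable sequence is conditionally independent and identically distributed. By Freedman's theorem \cite{fre}, if it is also invariant under rotations, then the conditional law is a centered Gaussian. Both results have counterparts for the quantum groups $S_n^+$ and $O_n^+$, with freeness in place of independence. These are due to K\"ostler and Speicher \cite{ks} and to Curran \cite{cur}, respectively.

Banica, Curran and Speicher \cite{bcs} placed the four results in the framework of the easy quantum groups of \cite{bs}, and added six more. Their theorem, which is the subject of this paper, reads as follows. The terms in it are defined in Section~\ref{sec:background}.

\begin{maintheorem}\label{main}
Let $(M,\varphi)$ be a W$^*$-probability space generated by a sequence $(x_i)_{i\in\N}$ of self-adjoint elements. Let $G$ be one of $S,H,B,O,H^*,O^*,S^+,H^+,B^+,O^+$, and let the sequence be $G$-invariant. Then there is a $\varphi$-preserving conditional expectation $E$ from $M$ onto a unital W$^*$-subalgebra $\cB$, with respect to which the $x_i$ are identically distributed and have the following properties.
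\begin{enumerate}
\item Free case. If $G=S^+,H^+,B^+$ or $O^+$, they are free with amalgamation over $\cB$. For $H^+$ they are even. For $B^+$ and $O^+$ they form a free semicircular family with common mean and variance, the mean being zero for $O^+$.
\item Half-liberated case. If $G=H^*$ or $O^*$, and $x_ix_jx_k=x_kx_jx_i$ for all $i,j,k$, they are conditionally half-independent. For $O^*$ they have symmetrized Rayleigh distributions with common variance.
\item Classical case. If $G=S,H,B$ or $O$, and the $x_i$ commute, they are conditionally independent. For $H$ they are even. For $B$ and $O$ they are Gaussian with common mean and variance, the mean being zero for $O$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{bcs} lets each $G_n$ coact on $M$ and averages against the Haar state. It computes the averages by the Weingarten formula, finds the asymptotics of the Weingarten matrix, and passes to the limit with a reversed martingale theorem. The outcome is interpreted through three theories of cumulants, one of them developed for the purpose. Liu \cite{liu} gives a second route to parts (1) and (3), which starts from the theorems for $S^+$ and $S$ and then examines the cumulants of one variable. Related results for quantum groups of hyperoctahedral type are in \cite{rw}.

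Our proof has three steps, and quantum groups occur only in the first. By the definition of easiness, invariance says that
\[
\varphi(x_{i_1}\cdots x_{i_k})=\sum_{\pi\in D(k),\ \pi\le\ker\bi}c_\pi
\]
for certain scalars $c_\pi$, where $D$ is the family of partitions attached to $G$. Next, we define $E$ as the weak limit of the powers of the shift. A word that has been shifted far away shares no index with its neighbours, so it can be erased from every partition that contributes. This gives the same expansion for $E[b_0x_{i_1}b_1\cdots x_{i_k}b_k]$. Finally, centering removes the partitions with a singleton. What is left is the definition of freeness or a Wick formula, according to $G$.

Several ingredients are known. The construction of $E$ from the shift and its factorization property come from K\"ostler \cite{kos} and \cite[Section 4]{ks}. The scalar expansion is used for finite invariant families by Curran and Speicher \cite{cs} and by J.~Wang \cite{wang}, who also notes that for $O_n^+$ its coefficients are moments. The $c_\pi$ are Lehner's cumulants of an exchangeability system, and the singleton argument that we use for freeness is his \cite[Section 1]{leh}. That paper, which involves no quantum groups, is the closest to ours in method; see also \cite{kos2}. What we add is the erasing argument (Proposition~\ref{transfer}), together with the observation that it reduces all ten cases to the removal of singletons. It also avoids an embedding used in \cite{bcs} that is not available for $H^*$ and $O^*$ (Remark~\ref{padding}). We prove all the borrowed steps.

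Section~\ref{sec:background} consists of definitions. The three steps occupy Sections~\ref{sec:expansions}, \ref{sec:tail} and~\ref{sec:proof}, and the last of these also covers unbounded variables. Section~\ref{sec:relations} may be skipped by a reader who takes the easiness of the ten quantum groups as known, as is done in \cite{bcs}. It derives the scalar expansion directly from their defining relations, so that no representation theory is needed either. Section~\ref{sec:conclusion} discusses the scope of the method.

\section{Background and notation}\label{sec:background}

\subsection*{Partitions}
We write $[n]=\{1,\dots,n\}$, and $P(k)$ for the set of partitions of $[k]$, with $\pi\le\sigma$ when $\pi$ refines $\sigma$. For $\bi=(i_1,\dots,i_k)\in\N^k$, the blocks of $\ker\bi\in P(k)$ are the level sets of $s\mapsto i_s$. We put $\delta_\pi(\bi)=1$ if $\pi\le\ker\bi$, and $\delta_\pi(\bi)=0$ otherwise.

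A \emph{singleton} is a block of size one, and a \emph{pairing} is a partition into blocks of size two. A partition is \emph{balanced} if every block has equally many odd and even elements. Two distinct blocks $V,W$ \emph{cross} if there are $s<t<s'<t'$ with $s,s'\in V$ and $t,t'\in W$. The noncrossing partitions form the set $\NC(k)$, and the noncrossing pairings the set $\NC_2(k)$. For $k\ge1$, each element of $\NC(k)$ has a block that is an interval.

\subsection*{Noncommutative probability}
A \emph{W$^*$-probability space} $(M,\varphi)$ is a von Neumann algebra with a faithful normal state, which need not be a trace. On $M$, ``weak'' refers to the $\sigma$-weak topology. A \emph{conditional expectation} onto a unital subalgebra $\cB$ is a unital $\cB$-bimodule map $E\colon M\to\cB$. We write $\cB\langle t\rangle$ for the span of the formal monomials $b_0tb_1\cdots tb_d$, with $d\ge0$ and $b_l\in\cB$.

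With respect to $E$, the $x_i$ are \emph{identically distributed} if $E[p(x_i)]$ is independent of $i$ for every $p\in\cB\langle t\rangle$. They are \emph{even} if it vanishes for all monomials $p$ of odd degree.

\begin{definition}
In the following, $p_1,\dots,p_k$ range over $\cB\langle t\rangle$. The $x_i$ are:
\begin{enumerate}
\item \emph{conditionally independent} if they generate with $\cB$ a commutative algebra, and
\begin{equation}\label{indep}
E[p_1(x_{i_1})\cdots p_k(x_{i_k})]=E[p_1(x_{i_1})]\cdots E[p_k(x_{i_k})]\quad\text{for distinct }i_1,\dots,i_k;
\end{equation}
\item \emph{free with amalgamation} if $E[p_1(x_{i_1})\cdots p_k(x_{i_k})]=0$ whenever neighbouring indices differ and all $E[p_l(x_{i_l})]$ are zero;
\item \emph{conditionally half-independent} if $x_ix_jx_k=x_kx_jx_i$ for all $i,j,k$, the algebra $\cB$ is central, the $x_i^2$ are conditionally independent, and $E[x_{i_1}\cdots x_{i_k}]=0$ unless $\ker\bi$ is balanced.
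\end{enumerate}
\end{definition}

\begin{definition}
Let the $x_i$ be identically distributed. Put $\mu=E[x_1]$, $y_i=x_i-\mu$, $\eta(b)=E[y_1by_1]$ and $v=\eta(1)$.
\begin{enumerate}
\item Suppose that $\cB$ is central and $y_1$ is even. The distribution is \emph{Gaussian} with mean $\mu$ and variance $v$ if $E[y_1^{2m}]=(2m-1)!!\,v^m$ for all $m$. It is \emph{symmetrized Rayleigh} with variance $v$ if $\mu=0$ and $E[y_1^{2m}]=m!\,v^m$ for all $m$.
\item The $x_i$ form a \emph{free semicircular family} with mean $\mu$ and variance $\eta$ if
\begin{equation}\label{semicircular}
E[b_0y_{i_1}b_1\cdots y_{i_k}b_k]=\sum_{\pi\in\NC_2(k)}\delta_\pi(\bi)\,\eta_\pi(b_0,\dots,b_k)
\end{equation}
for all $\bi$ and all $b_l\in\cB$. Here $\eta_\pi(b_0,\dots,b_k)$ is computed from the word $b_0yb_1\cdots yb_k$ by repeatedly replacing a subword $yby$, whose two letters $y$ are paired by $\pi$, with $\eta(b)$.
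\end{enumerate}
\end{definition}

These are the usual moment formulas for the laws that \cite{bcs} describes by their cumulants; for \eqref{semicircular} see \cite{sp}.

\subsection*{Easy quantum groups}
The entries of a universal $n\times n$ matrix $u$ with $u_{ij}=u_{ij}^*$ and $uu^t=u^tu=1$ generate the C$^*$-algebra $C(O_n^+)$. The other nine algebras $C(G_n)$ are quotients of it. The letter and the superscript in the name of $G$ each impose relations on $u$, and each impose a condition on partitions:
\begin{center}
\small
\begin{tabular}{cll}
\hline
 & Relations & Partitions\\
\hline
$O$ & none & pairings\\
$H$ & distinct entries of a row or column have product $0$ & blocks of even size\\
$B$ & rows and columns sum to $1$ & blocks of size at most $2$\\
$S$ & those of both $H$ and $B$ & all\\
\hline
$+$ & none & noncrossing\\
$*$ & $abc=cba$ for all entries $a,b,c$ & balanced\\
no superscript & the entries commute & all\\
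\hline
\end{tabular}
\end{center}
We let $D(k)\subset P(k)$ consist of the partitions that meet both conditions for $G$. All ten families have the following property.
\begin{itemize}
\item[(R)] If an interval is a union of blocks of a partition in $D$, then erasing that interval leaves a partition in $D$.
\end{itemize}
Indeed, the other blocks keep their sizes, and no crossing appears. In the balanced case the interval has even length, so the remaining points keep their parities.

\begin{definition}
The sequence $(x_i)_{i\in\N}$ is \emph{$G$-invariant} if, for all $k$ and $n$, the function $f(\bi)=\varphi(x_{i_1}\cdots x_{i_k})$ satisfies
\begin{equation}\label{invariance}
\sum_{\bi\in[n]^k}f(\bi)\,u_{i_1j_1}\cdots u_{i_kj_k}=f(\bj)1\qquad\text{in }C(G_n),\text{ for all }\bj\in[n]^k.
\end{equation}
\end{definition}

Equation \eqref{invariance} says that $f$ is a fixed vector of $u^{\otimes k}$. That $G_n$ is \emph{easy} with partitions $D$ \cite{bs,bcs1} means, for fixed vectors, that the solutions $f\colon[n]^k\to\C$ of \eqref{invariance} form the space
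\[
L_{n,k}=\operatorname{span}\{\delta_\pi|_{[n]^k}:\pi\in D(k)\}.
\]
From now on, $(M,\varphi)$, $(x_i)_{i\in\N}$ and $G$ are as in Theorem~\ref{main}.

\section{Partition expansions}\label{sec:expansions}

Let $F$ be a function from $\N^k$ to a complex vector space $X$. If $F(\bi)$ depends only on $\ker\bi$, we write $F(\pi)$ for its value when $\ker\bi=\pi$. Such a function has a unique expansion $F=\sum_{\pi\in P(k)}c_\pi\delta_\pi$ with $c_\pi\in X$, because this identity amounts to the recursion
\begin{equation}\label{recursion}
c_\pi=F(\pi)-\sum_{\rho<\pi}c_\rho .
\end{equation}

\begin{definition}
The function $F$ is \emph{of type $D$} if it depends only on $\ker\bi$, and $c_\pi=0$ for all $\pi\notin D(k)$.
\end{definition}

\begin{lemma}\label{linear}
\leavevmode
\begin{enumerate}
\item Suppose that $(\lambda\circ F)|_{[n]^k}\in L_{n,k}$ for all $n$, and for all $\lambda$ in a family of linear functionals that separates the points of $X$. Then $F$ is of type $D$.
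\item Suppose that $F$ depends only on $\ker\bi$, and that $F(\pi)=0$ whenever $\pi$ has a singleton. Then $c_\pi=0$ whenever $\pi$ has a singleton, and $c_\pi=F(\pi)$ whenever $\pi$ is a pairing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\lambda\circ F$ depends only on $\ker\bi$, hence so does $F$. For $n\ge k$ every partition is the kernel of an element of $[n]^k$. Uniqueness in \eqref{recursion} therefore gives $\lambda(c_\pi)=0$ for $\pi\notin D(k)$.

(2) If $\pi$ has a singleton or is a pairing, then every $\rho<\pi$ has a singleton. Both claims follow from \eqref{recursion}, the first by induction.
\end{proof}

\begin{proposition}\label{scalar}
For every $k$, the function $\bi\mapsto\varphi(x_{i_1}\cdots x_{i_k})$ is of type $D$.
\end{proposition}

\begin{proof}
By invariance and easiness, its restriction to $[n]^k$ lies in $L_{n,k}$ for all $n$. Apply Lemma~\ref{linear}(1).
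\end{proof}

\section{The tail expectation}\label{sec:tail}

Represent $M$ on $L^2(M,\varphi)$, with cyclic and separating vector $\Omega$. By Proposition~\ref{scalar}, the sequences $(x_i)$ and $(x_{i+1})$ have the same moments. Since $\varphi$ is faithful and normal, uniqueness of the GNS representation gives a normal $\varphi$-preserving $*$-isomorphism $\theta\colon M\to W^*(x_2,x_3,\dots)$ with $\theta(x_i)=x_{i+1}$. We set
\[
\cB=\{b\in M:\theta(b)=b\}.
\]
This is a unital W$^*$-subalgebra. It equals the tail algebra of the sequence \cite[Section 4]{ks}, though we shall not use this. By a \emph{word} we mean a product of the $x_i$, possibly empty.

\begin{proposition}\label{expectation}
For each $a\in M$, the sequence $\theta^m(a)$ has a weak limit $E[a]$. The map $E$ is a positive, normal, $\varphi$-preserving conditional expectation onto $\cB$. In particular, the elements $E[w]$, with $w$ a word, span a weakly dense subspace of $\cB$.
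\end{proposition}

\begin{proof}
Let $U$ be the isometry $a\Omega\mapsto\theta(a)\Omega$. For words $w,w'$, the number $\varphi(w'\theta^m(w))$ is constant for large $m$, since moments depend only on kernels. Hence $U^m$ converges in the weak operator topology to a contraction $Q$. Any weak cluster point $z\in M$ of the bounded sequence $\theta^m(a)$ satisfies $z\Omega=Qa\Omega$. As $\Omega$ is separating, there is only one cluster point, and the sequence converges.

The limit map $E$ is linear, positive, unital, $\varphi$-preserving and $\cB$-bimodular, because each $\theta^m$ is. Its range lies in $\cB$, because $\theta$ is normal. Finally, $E[a]\Omega=Qa\Omega$ and the same cluster point argument show that $E$ is weakly continuous on bounded sets, hence normal.
\end{proof}

The next statement is the main step of the proof.

\begin{proposition}\label{transfer}
For all $b_0,\dots,b_k\in\cB$, the function $\bi\mapsto E[b_0x_{i_1}b_1\cdots x_{i_k}b_k]$ is of type $D$.
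\end{proposition}

\begin{proof}
The functionals $\varphi(b\,\cdot)$, $b\in\cB$, separate the points of $\cB$, and $\varphi(bE[a])=\varphi(ba)$. We may absorb $b$ into $b_0$. By Lemma~\ref{linear}(1), it is then enough to fix $n$ and to show that $L_{n,k}$ contains
\[
f(\bi)=\varphi(b_0x_{i_1}b_1\cdots x_{i_k}b_k),\qquad\bi\in[n]^k.
\]

Suppose first that the $b_l$, instead of lying in $\cB$, are words in pairwise disjoint sets of variables, all with indices above $n$. Let $\tilde\bi$ be the index sequence of the long word $b_0x_{i_1}b_1\cdots x_{i_k}b_k$. By Proposition~\ref{scalar}, $f$ is a linear combination of the functions $\bi\mapsto\delta_\rho(\tilde\bi)$ with $\rho\in D$. If such a function is not identically zero, then the interval occupied by each $b_l$ is a union of blocks of $\rho$, since the indices of $b_l$ occur nowhere else. The function is then $\delta_\pi$, where $\pi$ is obtained by erasing these intervals from $\rho$. By (R) we have $\pi\in D(k)$. Thus $f\in L_{n,k}$.

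Now $f$ is linear and weakly continuous in each $b_l$ separately, and $L_{n,k}$ is closed, being finite-dimensional. Given any words $w_0,\dots,w_k$, apply the previous paragraph to $b_l=\theta^{m_l}(w_l)$ with $n\le m_0\ll m_1\ll\dots\ll m_k$. Letting $m_k,m_{k-1},\dots,m_0$ tend to infinity in this order gives $f\in L_{n,k}$ for $b_l=E[w_l]$. By Proposition~\ref{expectation} this extends, one $l$ at a time, to all $b_l\in\cB$.
\end{proof}

In particular, the $\cB$-valued moments depend only on $\ker\bi$, and so the $x_i$ are identically distributed.

\begin{lemma}\label{factor}
Let $p\in\cB\langle t\rangle$, and let $a,c$ lie in the algebra generated by $\cB$ and $\{x_j:j\ne i\}$. Then
\[
E[a\,p(x_i)\,c]=E\bigl[a\,E[p(x_i)]\,c\bigr].
\]
\end{lemma}

\begin{proof}
For large $m$ the variable $x_{i+m}$ does not occur in $a$ or $c$. The left side is then unchanged if we replace $p(x_i)$ by $p(x_{i+m})=\theta^m(p(x_i))$. Let $m\to\infty$.
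\end{proof}

\begin{remark}\label{padding}
Coefficients from $\cB$ are usually handled by padding $u$ to $u\oplus1$, as in \cite[Section 4]{ks} and \cite[Section 5]{bcs}. For $H_n^*$ and $O_n^*$ with $n\ge2$, the padded matrix violates the relations: once $1$ is an entry, $a\cdot1\cdot c=c\cdot1\cdot a$ would make all entries commute. Property (R) holds in these two cases as well.
\end{remark}

\section{Infinite quantum invariant sequences}\label{sec:proof}

We first record what Proposition~\ref{transfer} says about centered polynomials.

\begin{lemma}\label{centered}
Let $p_1,\dots,p_k\in\cB\langle t\rangle$ satisfy $E[p_l(x_1)]=0$, and put $F(\bi)=E[p_1(x_{i_1})\cdots p_k(x_{i_k})]$.
\begin{enumerate}
\item If $G=S^+,H^+,B^+$ or $O^+$, then $F=\sum c_\pi\delta_\pi$, where the sum is over the noncrossing partitions without singletons.
\item If $G=B,O,O^*,B^+$ or $O^+$, and each $p_l$ has degree at most one, then $F=\sum F(\pi)\delta_\pi$, where the sum is over the pairings in $D(k)$.
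\end{enumerate}
\end{lemma}

\begin{proof}
Expand the $p_l$ into monomials, and consider a term in which the monomials have degrees $d_1,\dots,d_k$. By Proposition~\ref{transfer}, this term is a combination, with coefficients in $\cB$, of the functions $\bi\mapsto\delta_\rho(\bi')$. Here $\rho\in D$, and $\bi'$ lists each $i_l$ exactly $d_l$ times in a row. Such a function equals $\delta_\pi$ for a partition $\pi\in P(k)$ obtained from $\rho$ as follows. If $d_l\ge2$, glue the corresponding $d_l$ neighbouring points into one, uniting their blocks. If $d_l=0$, insert a singleton.

Neither operation creates a crossing, so in (1) the function $F$ is of type $\NC$. In (2) there is no gluing. For $B$ and $B^+$, inserting a singleton preserves $D$. For $O,O^*,O^+$ no insertion occurs: $D(1)$ is empty, so $E[x_1]=0$ and the $p_l$ have no constant term. So in (2) the function $F$ is of type $D$.

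By Lemma~\ref{factor}, $F(\pi)=0$ whenever $\pi$ has a singleton. Both claims now follow from Lemma~\ref{linear}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cB$ and $E$ from Section~\ref{sec:tail}. We have seen that the $x_i$ are identically distributed. If the letter of $G$ is $H$ or $O$, then $D(k)$ is empty for odd $k$. By Proposition~\ref{transfer} the $x_i$ are then even, and in particular have mean zero.

\emph{Independence.} Repeated use of Lemma~\ref{factor} gives \eqref{indep}, for every $G$. If the $x_i$ commute, then $M$ is commutative, and this is conditional independence.

\emph{Freeness.} Suppose that neighbouring entries of $\bi$ differ. A noncrossing partition $\pi\le\ker\bi$ has an interval block, and this block must be a singleton. So $F(\bi)=0$ in Lemma~\ref{centered}(1), which is freeness with amalgamation.

\emph{Half-independence.} Assume the hypotheses of (2), and let $w=x_{i_1}\cdots x_{i_k}$. If $\ker\bi$ is not balanced, then no balanced partition refines it, and $E[w]=0$ by Proposition~\ref{transfer}. Suppose that it is balanced. The relation $x_ix_jx_k=x_kx_jx_i$ lets us permute the letters in even positions at will, so $w$ is a product of squares $x_i^2$. The same relation shows that these squares are central. Hence every $\theta^m(w)$ is central, and so is $E[w]$. By Proposition~\ref{expectation}, $\cB$ is central. The $x_i^2$ are conditionally independent by \eqref{indep}.

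\emph{The laws for $B,O,O^*,B^+,O^+$.} Put $y_i=x_i-E[x_1]$ and $F(\bi)=E[b_0y_{i_1}b_1\cdots y_{i_k}b_k]$. By Lemma~\ref{centered}(2),
\begin{equation}\label{wick}
F(\bi)=\sum_{\text{pairings }\pi\in D(k)}\delta_\pi(\bi)F(\pi).
\end{equation}
In the word that defines $F(\pi)$, each pair has an index of its own. For $B^+$ and $O^+$, Lemma~\ref{factor} therefore allows us to replace neighbouring pairs $y_jby_j$ by $\eta(b)$, one after another. Thus $F(\pi)=\eta_\pi(b_0,\dots,b_k)$, and \eqref{wick} is \eqref{semicircular}.

For $B$, $O$ and $O^*$, the algebra $\cB$ is central, and we take all $b_l=1$. For odd $k$ the sum is empty. For $k=2m$, the word that defines $F(\pi)$ can be rearranged into a product of the squares of $m$ distinct $y_j$, so $F(\pi)=v^m$ by \eqref{indep}. The set $[2m]$ has $(2m-1)!!$ pairings, of which $m!$ are balanced. At $\bi=(1,\dots,1)$, formula \eqref{wick} thus gives the Gaussian moments for $B$ and $O$, and the symmetrized Rayleigh moments for $O^*$.
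\end{proof}

\begin{remark}
A bounded Gaussian or Rayleigh variable has variance zero. For this reason \cite[Section 5]{bcs} also considers unbounded variables with moments of all orders, and our proof covers these too. Let the $x_i$ be self-adjoint $d\times d$ random matrices with entries in $\bigcap_{p<\infty}L^p$, and let $\varphi=\mathbb E\circ\mathrm{tr}$. The classical case is $d=1$, and the half-liberated model of \cite{bcs} has $d=2$.

Let $M$ now be the closure of the polynomials in the $x_i$ for the family of norms $\|\cdot\|_p$, $p<\infty$. It is a $*$-algebra by H\"older's inequality. For even $p$ the norm of a polynomial is determined by moments, so $\theta$ extends to an endomorphism of $M$ that is isometric for these norms. As before, $U^m\to Q$ weakly on the $L^2$-closure of $M$. By the mean ergodic theorem, the Ces\`aro means of $\theta^m(a)$ converge to $Qa$ in $L^2$. They are bounded in every $L^p$, so they converge in every $L^p$. Hence $E=Q|_M$ is a $\varphi$-preserving conditional expectation onto the $*$-algebra $\cB$ of fixed points of $\theta$.

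Let ``weak'' now refer to the functionals $\varphi(c\,\cdot)$, $c\in M$. Multiplication is separately weakly continuous because $\varphi$ is a trace, and $E$ is weakly continuous because $\varphi(cE[a])=\varphi(E[c]a)$. Everything from Proposition~\ref{transfer} on then applies unchanged.
\end{remark}

\section{The expansion from the relations}\label{sec:relations}

Easiness was used once, for Proposition~\ref{scalar}. We now prove that proposition from the relations alone, by testing \eqref{invariance} on four small matrices. The second test is a case of Liu's argument with powers of a column \cite{liu}. The third uses the $2\times2$ model of half-commutation that appears in \cite{bcs}, and the fourth is the test of K\"ostler and Speicher \cite[Section 5]{ks}.

\begin{lemma}\label{converse}
If $\pi\in D(k)$, then $\delta_\pi$ satisfies \eqref{invariance}.
\end{lemma}

\begin{proof}
Let $s$ be a block size allowed in $D$. We claim that $\sum_iu_{ij_1}\cdots u_{ij_s}$ is $1$ if $j_1=\dots=j_s$, and $0$ otherwise. For $s\le2$ this is a defining relation. For $s\ge3$ the letter of $G$ is $S$ or $H$. The products then vanish unless the $j_l$ agree, and $u_{ij}^3=u_{ij}\sum_lu_{il}^2=u_{ij}$ reduces $s$ to $s-2$.

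In $\sum_\bi\delta_\pi(\bi)u_{i_1j_1}\cdots u_{i_kj_k}$, we may assume that the factors belonging to some block are adjacent. In the free case $\pi$ has an interval block. In the classical case the factors commute. In the half-liberated case we can permute the odd positions and the even positions separately, and so move a block to the front. Sum over the index of this block, and conclude by (R) and induction.
\end{proof}

\begin{proof}[Second proof of Proposition~\ref{scalar}]
Equation \eqref{invariance} passes to every matrix $u$ over a C$^*$-algebra that satisfies the relations of $G$. Permutation matrices do, so the moment function depends only on $\ker\bi$, and has an expansion $\sum_{\pi\in P(k)}c_\pi\delta_\pi$. By Lemma~\ref{converse}, $f=\sum_{\pi\notin D(k)}c_\pi\delta_\pi$ also satisfies \eqref{invariance} for all $n$. Suppose that $f\ne0$, and let $\sigma$ be minimal among the partitions outside $D(k)$ with $c_\sigma\ne0$. Then $f(\sigma)\ne0$, while $f(\tau)=0$ for all $\tau<\sigma$.

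Let $u=\bigoplus_{V\in\sigma}u^V$ be a block diagonal matrix that satisfies the relations. Write $V(s)$ for the block containing $s$, and let $j_s$ be the first index of the summand $u^{V(s)}$, so that $\ker\bj=\sigma$. In a nonzero term of \eqref{invariance}, each $i_s$ is an index of $u^{V(s)}$. This forces $\ker\bi\le\sigma$, and hence $\ker\bi=\sigma$. Dividing by $f(\sigma)$, we obtain
\begin{equation}\label{test}
\sum_{(a_V)_{V\in\sigma}}u^{V(1)}_{a_{V(1)},1}\cdots u^{V(k)}_{a_{V(k)},1}=1,
\end{equation}
where $a_V$ runs over the rows of $u^V$. There are four ways in which $\sigma$ can fail to lie in $D(k)$, and each contradicts \eqref{test}. Summands that we do not specify are the $1\times1$ matrix $(1)$.

(1) \emph{The letter is $H$ or $O$, and a block $V$ has odd size.} Take $u^V=(-1)$. The left side of \eqref{test} is $-1$.

(2) \emph{The letter is $B$ or $O$, and a block $V$ has size $s\ge3$.} Let $u^V$ be the $3\times3$ matrix with $-\frac13$ on the diagonal and $\frac23$ elsewhere. It is orthogonal, with row and column sums $1$. The left side is $(-\frac13)^s+2(\frac23)^s<1$.

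(3) \emph{The superscript is $*$, and a block $V$ is not balanced.} By (1) we may assume that $k$ is even. For each $W\in\sigma$, let $u^W$ have the single entry
$\left(\begin{smallmatrix}0&z_W\\ \bar z_W&0\end{smallmatrix}\right)\in M_2(\C)$,
where $|z_V|=1$ and $z_W=1$ for $W\ne V$. These entries are self-adjoint unitaries satisfying $abc=cba$. The upper left entry of the left side is $z_V^d$, where $d\ne0$ is the number of odd elements of $V$ minus the number of even ones. Choose $z_V$ with $z_V^d\ne1$.

(4) \emph{The superscript is $+$, and two blocks $V,W$ cross.} Let $q,r\in M_2(\C)$ be the projections onto the lines through $(1,0)$ and $(1,1)$, and take
\[
u^V=\begin{pmatrix}q&1-q\\1-q&q\end{pmatrix},\qquad
u^W=\begin{pmatrix}r&1-r\\1-r&r\end{pmatrix}.
\]
The left side has four terms. Each reduces to an alternating product, of length at least four, of two projections onto lines at angle $\pi/4$. So each has rank one and norm at most $2^{-3/2}$. The trace of their sum is at most $\sqrt2$ in modulus, whereas the identity has trace $2$.
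\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Section~\ref{sec:relations} uses the invariance of the moments only under permutation matrices and under those test matrices that apply to $G$. By Lemma~\ref{converse}, invariance under these explicit matrices over $M_2(\C)$ is therefore equivalent to $G$-invariance for infinite sequences.

The arguments of Section~\ref{sec:tail} use nothing about $D$ except (R). They apply to any sequence whose scalar moments are of type $D$, for any family of partitions with that property.

Finally, \cite{bcs} contains a separate approximation theorem for finite invariant sequences, with an error of order $1/n$. Our method relies on the shift, and we have not reproved that result.

\begin{thebibliography}{99}

\bibitem{bcs1} T. Banica, S. Curran and R. Speicher, Classification results for easy quantum groups, \emph{Pacific J. Math.} \textbf{247} (2010), 1--26.

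\bibitem{bcs} T. Banica, S. Curran and R. Speicher, De Finetti theorems for easy quantum groups, \emph{Ann. Probab.} \textbf{40} (2012), 401--435.

\bibitem{bs} T. Banica and R. Speicher, Liberation of orthogonal Lie groups, \emph{Adv. Math.} \textbf{222} (2009), 1461--1501.

\bibitem{cur} S. Curran, Quantum rotatability, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 4831--4851.

\bibitem{cs} S. Curran and R. Speicher, Quantum invariant families of matrices in free probability, \emph{J. Funct. Anal.} \textbf{261} (2011), 897--933.

\bibitem{fre} D. Freedman, Invariants under mixing which generalize de Finetti's theorem, \emph{Ann. Math. Statist.} \textbf{33} (1962), 916--923.

\bibitem{kos} C. K\"ostler, A noncommutative extended de Finetti theorem, \emph{J. Funct. Anal.} \textbf{258} (2010), 1073--1120.

\bibitem{kos2} C. K\"ostler, On Lehner's `free' noncommutative analogue of de Finetti's theorem, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 885--895.

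\bibitem{ks} C. K\"ostler and R. Speicher, A noncommutative de Finetti theorem: invariance under quantum permutations is equivalent to freeness with amalgamation, \emph{Comm. Math. Phys.} \textbf{291} (2009), 473--490.

\bibitem{leh} F. Lehner, Cumulants in noncommutative probability theory IV. Noncrossing cumulants: de Finetti's theorem and $L^p$-inequalities, \emph{J. Funct. Anal.} \textbf{239} (2006), 214--246.

\bibitem{liu} W. Liu, General de Finetti type theorems in noncommutative probability, \emph{Comm. Math. Phys.} \textbf{369} (2019), 837--866.

\bibitem{rw} S. Raum and M. Weber, Easy quantum groups and quantum subgroups of a semi-direct product quantum group, \emph{J. Noncommut. Geom.} \textbf{9} (2015), 1261--1293.

\bibitem{sp} R. Speicher, Combinatorial theory of the free product with amalgamation and operator-valued free probability theory, \emph{Mem. Amer. Math. Soc.} \textbf{132} (1998), no.~627.

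\bibitem{wang} J. Wang, Finite de Finetti theorems for free easy quantum groups, preprint (2025), arXiv:2507.05632.

\end{thebibliography}

\end{document}
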